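\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{mainone}{Main Theorem 1}
\newtheorem*{maintwo}{Main Theorem 2}
\newtheorem*{mainthree}{Main Theorem 3}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\la}{\lambda}

\begin{document}

\title[A short proof of non-ergodicity]{A short proof of non-ergodicity for Nevanlinna functions whose asymptotic values are prepoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Nevanlinna function is a transcendental meromorphic function whose Schwarzian derivative is a polynomial. Chen, Jiang and Keen showed that if every asymptotic value of such a function is eventually mapped to infinity, then the Julia set is the sphere and the function is not ergodic for Lebesgue measure. We give a short proof of this theorem. The asymptotic integration, nested squares and distortion estimates of the original argument are replaced by an inequality for the area of preimages, which comes from the Kraus--Nehari bound. We also recover their description of the typical $\omega$-limit set and the absence of a finite absolutely continuous invariant measure.
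\end{abstract}

\maketitle

\section{Introduction}

Typical orbits of a rational map of degree at least two obey an alternative due to Lyubich \cite{Lyu1} and McMullen \cite{McM}: unless the Julia set is the sphere and the map is ergodic, almost every orbit in the Julia set approaches the post-singular set.

Bock \cite{Boc} found a similar alternative for transcendental functions. It does not decide whether a given function whose Julia set is the sphere is ergodic, and both answers occur. The Julia set of $e^z$ is the sphere by a theorem of Misiurewicz \cite{Mis}, and Lyubich \cite{Lyu2} proved that this map is not ergodic. Skorulski \cite{Skor,Skor1} found non-ergodic maps in the tangent family and studied related families. In the other direction, Keen and Kotus \cite{KK} proved ergodicity, under growth conditions, when the singular orbits accumulate on a compact repeller.

This paper concerns \emph{Nevanlinna functions}, the transcendental meromorphic functions with polynomial Schwarzian derivative. The study of their iteration goes back to Devaney and Keen \cite{DK}. If the polynomial has degree $N-2$, the function has no critical points and has $N\ge2$ asymptotic values, which need not be distinct or finite. We call a point a \emph{prepole} if its orbit reaches $\infty$, and we count $\infty$ itself as a prepole. Chen, Jiang and Keen proved the following in \cite{CJK1}.

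\begin{thmA}
Suppose that the asymptotic values of a Nevanlinna function form two nonempty classes: prepoles, and points whose $\omega$-limit sets are compact repellers. Then its Julia set is $\Chat$ and it is ergodic.
\end{thmA}

In \cite{CJK2} they treated the case where the second class is empty. Our purpose is to give a simpler proof of their result.

\begin{mainone}
Suppose that each of the asymptotic values $\la_1,\dots,\la_N$ of a Nevanlinna function $f$ is a prepole. Then $J(f)=\Chat$, and $f$ is not ergodic with respect to Lebesgue measure.
\end{mainone}

We also reprove the two companion theorems of \cite{CJK2}, which have the same hypothesis. Let $P_f$ be the union of the orbits of the asymptotic values. It is a finite set containing $\la_1,\dots,\la_N$ and $\infty$.

\begin{maintwo}
The equality $\omega(z)=P_f$ holds for Lebesgue almost every $z\in\CC$.
\end{maintwo}

\begin{mainthree}
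No nonzero finite $f$-invariant measure is absolutely continuous with respect to Lebesgue measure.
\end{mainthree}

The proof in \cite{CJK2} integrates the Schwarzian equation asymptotically in $N$ sectors and follows the arguments of iterates relative to the critical rays. It then builds nested families of squares in $N$ auxiliary planes and estimates their measure by the distortion theorem. Our proof of non-ergodicity needs none of these steps, and it does not locate the asymptotic tracts. Its tools are Jensen's formula and the Kraus--Nehari bound for the Schwarzian derivative of a univalent map. As in \cite{CJK2}, the equality $J(f)=\Chat$ is read off from the standard classification of Fatou components.

Several ideas come from earlier work. Orbits are separated by their speed of escape, as in \cite{CJK2} and, before that, \cite{Lyu2,Skor}. The substitute for nested squares is due to Bergweiler \cite[\S2]{B2}. To show that certain entire functions have escaping sets of positive measure, he counts preimages and finds that pulling back halves logarithmic area. Mayer and Urba\'nski \cite{MU} control transfer operators by a similar count. Bergweiler's criteria assume lower bounds for the function and its logarithmic derivative outside a set of finite logarithmic area. What we add is that the corresponding estimates for the return map of $f$ to a neighborhood of infinity follow in a few lines from the Schwarzian equation. Langley \cite[Lemma 4.1]{L} applied the Kraus--Nehari bound to inverse branches for a different purpose. No result of the papers cited in this paragraph is assumed below.

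Section~\ref{prelim} fixes notation, states the classical facts we need and proves the area inequality. Section~\ref{wandering} deduces Main Theorem 1. Main Theorems 2 and 3 are proved in Section~\ref{last}.

\section{Preliminaries}\label{prelim}

From now on $f$ satisfies the hypothesis of Main Theorem 1. After conjugating by a translation we may assume that $f(0)\notin P_f$. The letter $C$ denotes positive constants that depend only on $f$ and may change from one occurrence to the next.

\subsection{Notation and classical theorems}

We write $m$ for Lebesgue measure. The map $f$ is \emph{ergodic} if every measurable set $E$ with $f^{-1}(E)=E$ is null or has null complement. The chordal distance, spherical area and spherical derivative are
\begin{gather*}
\chi(z,w)=\frac{|z-w|}{\sqrt{(1+|z|^2)(1+|w|^2)}}\le1,\\
d\sigma(w)=\frac{dm(w)}{(1+|w|^2)^2},\qquad f^\#=\frac{|f'|}{1+|f|^2}.
\end{gather*}
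Put $\delta(w)=\min_{p\in P_f}\chi(w,p)$ and $\Omega_r=\{z\in\CC:|z|>r\}$. We use the two measures
\[
d\mu(z)=\frac{dm(z)}{|z|^2},\qquad d\nu(w)=\frac{d\sigma(w)}{\delta(w)^2}.
\]
The first is \emph{logarithmic area}; it gives the annulus $s\le\log|z|\le t$ the measure $2\pi(t-s)$. The second behaves like logarithmic area near each point of $P_f$. A chordal disk of radius $s\le1$ has spherical area $\pi s^2$, so for $t\ge0$
\begin{equation}\label{nu}
\nu(\{\delta\ge e^{-t}\})\le\sum_{p\in P_f}\int_{e^{-t}}^1\frac{2\pi s\,ds}{s^2}=Ct .
\end{equation}

The Schwarzian derivative $S(h)=(h''/h')'-\frac12(h''/h')^2$ vanishes for M\"obius maps and satisfies $S(h_1\circ h_2)=(S(h_1)\circ h_2)\,(h_2')^2+S(h_2)$. The following consequence of the area theorem is the Kraus--Nehari bound \cite{Neh}.

\begin{thm}\label{nehari}
If $h$ is univalent in the disk $D(0,s)$, then $|S(h)(0)|\le6/s^2$.
\end{thm}

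The \emph{singular values} of a meromorphic function are its critical and asymptotic values. When they are finite in number, the function is a covering map over their complement, and its Fatou set is described by the next theorem; see \cite{BKL} and \cite[\S4]{B1}, or \cite{DK} for Nevanlinna functions.

\begin{thm}\label{fatou}
For a transcendental meromorphic function with finitely many singular values, every Fatou component is eventually mapped into a cycle of attracting basins, parabolic basins, Siegel disks or Herman rings. A cycle of basins contains a singular value. The boundary of a Siegel disk or Herman ring lies in the closure of the union of the singular orbits.
\end{thm}

\subsection{Nevanlinna functions}

Write $S(f)=2Q$, where $Q$ is a nonzero polynomial of degree $N-2$. Then $f$ is locally univalent, also at its poles, and $f=u_1/u_2$ for two linearly independent entire solutions of $u''+Qu=0$; see \cite{H}. We measure how close $f(z)$ is to $P_f$ by
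\[
\ell(z)=\log\frac1{\delta(f(z))}\in[0,\infty].
\]
The first lemma is a standard case of Nevanlinna's first main theorem. We include its proof.

\begin{lemma}\label{jensen}
Let $r\ge1$. For every $a\in\Chat$, the number $n(r,a)$ of solutions of $f(z)=a$ in $|z|\le r$ is at most $Cr^{N/2}$. Moreover,
\begin{equation}\label{mean}
\int_0^{2\pi}\ell(re^{i\theta})\,d\theta\le Cr^{N/2}.
\end{equation}
\end{lemma}

\begin{proof}
In $|z|\le r$ we have $|Q|\le\kappa^2$ with $\kappa=Cr^{N/2-1}\ge1$. There the vector $v=(u_i,u_i'/\kappa)$ satisfies $|v'|\le\kappa|v|$, so $|v|\le|v(0)|e^{\kappa r}$. Hence $U=(|u_1|^2+|u_2|^2)^{1/2}$ satisfies $\log U\le Cr^{N/2}$ in this disk.

Write $a=\alpha/\beta$ with $|\alpha|^2+|\beta|^2=1$, so that $\chi(f,a)=|\beta u_1-\alpha u_2|/U$. If $a\ne f(0)$, Jensen's formula for $\beta u_1-\alpha u_2$ gives
\[
\int_0^{2\pi}\log\frac1{\chi(f(re^{i\theta}),a)}\,\frac{d\theta}{2\pi}
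+\int_0^r\frac{n(t,a)}t\,dt\le Cr^{N/2}+\log\frac1{\chi(f(0),a)} .
\]
Both terms on the left are nonnegative. Summing over $a\in P_f$ proves \eqref{mean}. Replacing $r$ by $er$ gives the bound on $n(r,a)$, uniformly for $a$ outside any fixed neighborhood of $f(0)$. For $a$ near $f(0)$, apply the same argument to a translate $f(z+c)$ with $f(c)\ne f(0)$.
\end{proof}

The second lemma takes the place of asymptotic integration.

\begin{lemma}\label{derivative}
For all $z\in\CC$ we have $|Q(z)|\,\delta(f(z))^2\le3f^\#(z)^2$.
\end{lemma}

\begin{proof}
Fix $z$ with $s=\delta(f(z))>0$. Let $M$ be a rotation of the sphere taking $f(z)$ to $0$. The disk $D(0,s)$ misses $M(P_f)$, so $M\circ f$ has a univalent inverse branch $h$ on it with $h(0)=z$. We have $|h'(0)|=1/f^\#(z)$, and the chain rule gives $S(h)(0)=-2Q(z)h'(0)^2$. Now apply Theorem~\ref{nehari}.
\end{proof}

Here is the plan. In logarithmic scales, Lemma~\ref{derivative} says that $f$ multiplies area near $|z|=r$ by at least $r^N/C$, while by Lemma~\ref{jensen} it is at most $Cr^{N/2}$-to-one there. So taking preimages shrinks area. Summing a geometric series will show that all points near infinity, apart from a set of finite logarithmic area, keep returning near infinity and grow like iterated exponentials. Two such orbits that start far enough apart never meet.

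\subsection{The passage from $P_f$ to infinity}

For $p\in P_f$ let $k(p)\ge0$ be the integer with $f^{k(p)}(p)=\infty$. As $f$ is locally univalent, $f^{k(p)}$ has a conformal local inverse $\psi_p$ with $\psi_p(\infty)=p$. Here $\psi_\infty$ is the identity, and $f\circ\psi_p=\psi_{f(p)}$ for $p\ne\infty$. Fix $r_0\ge1$ so large that
\begin{enumerate}
\item each $\psi_p$ is defined and bi-Lipschitz for $\chi$ on $\Omega_{r_0}\cup\{\infty\}$;
\item the images $V_p=\psi_p(\Omega_{r_0}\cup\{\infty\})$ are pairwise disjoint, and $\delta=\chi(\cdot,p)$ on $V_p$;
\item $Q$ has no zeros in $|z|\ge r_0$.
\end{enumerate}
On the neighborhood $V=\bigcup_pV_p$ of $P_f$, define $g$ by $g|_{V_p}=f^{k(p)}=\psi_p^{-1}$. By (1) and (2), $\delta(w)$ is comparable to $\chi(g(w),\infty)=(1+|g(w)|^2)^{-1/2}$, and each $\psi_p$ changes spherical area by a bounded factor. Therefore
\begin{alignat}{2}
1/C\le\delta(w)\,|g(w)|&\le C&\qquad&\text{for }w\in V\setminus P_f,\label{gsize}\\
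\nu(g^{-1}(B))&\le C\mu(B)&&\text{for Borel sets }B\subset\Omega_{r_0}.\label{garea}
\end{alignat}

\subsection{Basic area estimates}

\begin{lemma}\label{area}
For every $r\ge r_0$ and every Borel set $B\subset\Chat$,
\[
\mu\big(\Omega_r\cap f^{-1}(B)\big)\le Cr^{-N/2}\,\nu(B).
\]
\end{lemma}

\begin{proof}
In $\Omega_r$ we have $|z|^{N-2}\le C|Q(z)|$. So, outside the countable set $f^{-1}(P_f)$, Lemma~\ref{derivative} gives
\[
\frac1{|z|^2}\le\frac C{r^N}\,\frac{f^\#(z)^2}{\delta(f(z))^2}.
\]
Integrate over $\{r<|z|\le2r\}\cap f^{-1}(B)$ and substitute $w=f(z)$. By Lemma~\ref{jensen}, the logarithmic area of this set is at most
\[
\frac C{r^N}\int_Bn(2r,w)\,d\nu(w)\le Cr^{-N/2}\,\nu(B).
\]
Add these bounds for the radii $r,2r,4r,\dots$.
\end{proof}

\begin{lemma}\label{good}
Let $G=\{z\in\CC:|z|^{1/2}\le\ell(z)\le|z|^N\}$. Then $\mu(\Omega_{r_0}\setminus G)<\infty$.
\end{lemma}

\begin{proof}
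The points with $r<|z|\le2r$ and $\ell(z)<|z|^{1/2}$ are mapped by $f$ into $\{\delta\ge e^{-\sqrt{2r}}\}$. By Lemma~\ref{area} and \eqref{nu}, their logarithmic area is at most $Cr^{(1-N)/2}$. Since $N\ge2$, this is summable over $r=2^jr_0$.

By \eqref{mean}, the points of the circle $|z|=r$ with $\ell(z)>r^N$ have angular measure at most $Cr^{-N/2}$. This is integrable over $(r_0,\infty)$ with respect to $dr/r$.
\end{proof}

\section{Two wandering sets of positive Lebesgue measure}\label{wandering}

Put $K=N+1$. For a large $R\ge r_0$ let $\Omega=\Omega_R$, and consider the map $F=g\circ f$ with domain $G\cap\Omega$.

\begin{prop}\label{return}
If $R$ is large enough, then for every $z\in G\cap\Omega$ the point $F(z)$ is defined, is the first return of the $f$-orbit of $z$ to $\Omega$, and satisfies $|F(z)|\ge2|z|$ and
\begin{equation}\label{growth}
|z|^{1/K}\le\log|F(z)|\le|z|^K .
\end{equation}
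Moreover, $\mu(F^{-1}(B))\le\frac12\mu(B)$ for every Borel set $B\subset\Omega$.
\end{prop}

\begin{proof}
For $z\in G\cap\Omega$ we have $0<\delta(f(z))\le e^{-\sqrt R}$. So if $R$ is large, $f(z)\in V_p\setminus\{p\}$ for some $p\in P_f$. By \eqref{gsize}, $\log|F(z)|$ differs from $\ell(z)$ by at most $C$. For large $R$ this gives \eqref{growth}, and then $|F(z)|\ge2|z|$; in particular $F(z)\in\Omega$. The iterates strictly between $z$ and $F(z)=f^{k(p)+1}(z)$ have the form $\psi_q(F(z))$ with $q\ne\infty$, so they lie outside $V_\infty\supset\Omega$. Finally, Lemma~\ref{area} and \eqref{garea} give
\[
\mu(F^{-1}(B))\le CR^{-N/2}\,\nu(g^{-1}(B))\le CR^{-N/2}\,\mu(B),
\]
with $C$ independent of $R$.
\end{proof}

Fix such an $R$. Let $Y$ be the set of points at which $F$ can be iterated forever, that is, $F^n(z)\in G\cap\Omega$ for all $n\ge0$. It is a Borel set and $F(Y)\subset Y$.

\begin{lemma}\label{Y}
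$\mu(\Omega\setminus Y)<\infty$.
\end{lemma}

\begin{proof}
Since $F$ takes its values in $\Omega$, we have $\Omega\setminus Y=\bigcup_{n\ge0}F^{-n}(\Omega\setminus G)$. Hence $\mu(\Omega\setminus Y)\le\sum_{n\ge0}2^{-n}\mu(\Omega\setminus G)$, which is finite by Lemma~\ref{good}.
\end{proof}

\begin{proof}[Proof of Main Theorem 1]
The singular values of $f$ are prepoles and so lie in $J(f)$, and the finite set $P_f$ cannot contain the boundary of a Siegel disk or Herman ring. Thus $J(f)=\Chat$ by Theorem~\ref{fatou}.

Take $t_0\ge\max(4K^2,\log R)$ and put $t_1=t_0^2$ and $t_{n+2}=e^{t_n}$. Since $t_0<t_1<t_2$, this sequence is increasing. So the annuli
\[
A_n=\Big\{z:\ 2Kt_n\le\log|z|\le\frac{t_{n+1}}{2K}\Big\},\qquad n\ge0,
\]
are pairwise disjoint subsets of $\Omega$. If $z\in Y\cap A_n$, then \eqref{growth} gives
\begin{align*}
\log|F(z)|&\ge e^{2t_n}=t_{n+2}^2\ge2Kt_{n+2},\\
\log|F(z)|&\le e^{t_{n+1}/2}=\sqrt{t_{n+3}}\le t_{n+3}/(2K).
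\end{align*}
In other words,
\begin{equation}\label{shift}
F(Y\cap A_n)\subset Y\cap A_{n+2}.
\end{equation}
Both $\mu(A_0)$ and $\mu(A_1)$ tend to infinity with $t_0$. By Lemma~\ref{Y} we can choose $t_0$ so that both exceed $\mu(\Omega\setminus Y)$. Then $W_0=Y\cap A_0$ and $W_1=Y\cap A_1$ have positive Lebesgue measure.

Let $E$ be the set of points whose $f$-orbit is defined for all time and visits $A_0\cup A_2\cup A_4\cup\cdots$ infinitely often. It is a Borel set, and $f^{-1}(E)=E$. By \eqref{shift}, $E$ contains $W_0$. Because $F$ is the first return map, \eqref{shift} also shows that the $f$-orbit of a point of $W_1$ meets $\Omega$ only in $A_1\cup A_3\cup\cdots$. So $E$ is disjoint from $W_1$, and $f$ is not ergodic.
\end{proof}

\section{Proofs of Main Theorems 2 and 3}\label{last}

This section uses two more classical theorems. The first is Koebe's; see \cite[Chapter 1]{P}.

\begin{thm}\label{koebe}
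Let $\Delta\subsetneq\CC$ be a domain, $v\in\Delta$, and $X\subset\Delta$ compact. There is $b>1$ such that every univalent $\phi:\Delta\to\CC$, with $\varepsilon=|\phi'(v)|$, satisfies
\[
D(\phi(v),\varepsilon/b)\subset\phi(\Delta),\qquad
\phi(X)\subset D(\phi(v),b\varepsilon),\qquad
|\phi'|\ge\varepsilon/b\ \text{ on }X.
\]
\end{thm}

The second is needed only for the inclusion $P_f\subset\omega(z)$; see \cite[Chapter XI, \S3]{N}, \cite{H} or \cite{DK}.

\begin{thm}\label{sector}
For each asymptotic value $\la$ of a Nevanlinna function, there is a sector $\theta_1<\arg z<\theta_2$ of positive opening in which the function tends to $\la$ as $z\to\infty$.
\end{thm}

Our function $f$ has at least three prepoles. Otherwise it would restrict to a self-covering of the plane or of a once-punctured plane, and so have finite degree. Since $J(f)=\Chat$, Montel's theorem shows that the prepoles are dense. They form a countable set, and we exclude them from all the sets $Z$ below.

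The next lemma is the usual density point argument behind the alternatives recalled in the introduction; compare \cite{Lyu1,McM,Boc,RvS}.

\begin{lemma}\label{density}
Let $Z$ be a Borel set with $f(Z)\subset Z$, and let $z\in Z$ be a density point of $Z$. Let $\Delta\subsetneq\CC$ be a simply connected domain and $v\in\Delta$. Suppose that $n_j\to\infty$ and that $L_j$ are nonconstant complex affine maps with $L_j(v)=f^{n_j}(z)$ and $L_j(\Delta)\cap P_f=\emptyset$. Then $m(X\setminus L_j^{-1}(Z))\to0$ for every compact $X\subset\Delta$.
\end{lemma}

\begin{proof}
The iterates of $f$ are coverings over $\Chat\setminus P_f$. So there are univalent maps $\phi_j:\Delta\to\CC$ with $f^{n_j}\circ\phi_j=L_j$ and $\phi_j(v)=z$. Any given prepole lies outside $\phi_j(\Delta)$ for all large $j$. As the prepoles are dense, Theorem~\ref{koebe} gives $\varepsilon_j=|\phi_j'(v)|\to0$. Since $f(Z)\subset Z$, the map $\phi_j$ sends $X\setminus L_j^{-1}(Z)$ into $D(z,b\varepsilon_j)\setminus Z$. Hence
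\[
m(X\setminus L_j^{-1}(Z))\le(b/\varepsilon_j)^2\,m\big(D(z,b\varepsilon_j)\setminus Z\big)\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Main Theorem 2]
First let $Z=\{z:\omega(z)\not\subset P_f\}$. If $z\in Y$, then $F^n(z)\to\infty$, and the intermediate iterates $\psi_q(F^n(z))$ approach $P_f$. So $Z\cap Y=\emptyset$. Suppose that $m(Z)>0$. Choose a density point $z\in Z$ and times $n_j\to\infty$ with $f^{n_j}(z)\to w\notin P_f$. Apply Lemma~\ref{density} with a small disk $\Delta$ about $v=0$ and $L_j(\zeta)=\zeta+f^{n_j}(z)$. It shows that $Z$ has full measure in a disk about $w$. This disk contains a prepole, so by forward invariance $Z$ has full measure in a neighborhood of $\infty$. This contradicts Lemma~\ref{Y}. Thus $\omega(z)\subset P_f$ almost everywhere.

Whenever a finite point belongs to $\omega(z)$, so does its image. It follows that $\infty\in\omega(z)$ almost everywhere, and that it only remains to prove $\la\in\omega(z)$ almost everywhere for each asymptotic value $\la$.

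Fix a neighborhood $W$ of $\la$. Now let $Z$ be the set of points whose orbit accumulates at $\infty$ and never meets $W$. Suppose that $m(Z)>0$. Choose a density point $z\in Z$ and times $n_j$ with $w_j=f^{n_j}(z)\to\infty$. For large $j$, Lemma~\ref{density} applies with
\[
\Delta=\Omega_{1/2}\setminus(-\infty,0],\qquad v=1,\qquad L_j(\zeta)=w_j\zeta .
\]
Compact subsets of $\Delta$ exhaust the annulus $1\le|\zeta|\le2$ up to a null set. So the proportion of the annulus $|w_j|\le|w|\le2|w_j|$ occupied by $Z$ tends to $1$. But by Theorem~\ref{sector}, a fixed positive proportion of this annulus is mapped into $W$ when $j$ is large, and hence misses $Z$. Therefore $Z$ is null, and so is $\bigcup_nf^{-n}(Z)$. Almost every orbit thus visits $W$ infinitely often. Letting $W$ run through a countable base of neighborhoods of $\la$ completes the proof.
\end{proof}

\begin{proof}[Proof of Main Theorem 3]
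Let $\rho$ be a finite, invariant, absolutely continuous measure. By the Poincar\'e recurrence theorem, $z\in\omega(z)$ for $\rho$-almost every $z$. By Main Theorem 2 and absolute continuity, $\rho$ is then carried by the finite set $P_f$. Hence $\rho=0$.
\end{proof}

\end{document}
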